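# The optimal constant in the mixing–relaxation inequality for spherically symmetric trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiclana and Peres proved that lazy simple random walk on a finite spherically symmetric tree satisfies $t_{\rm mix}\le 144\,t_{\rm rel}$. We determine the best constant: it is $1.627858\ldots$, the upper quartile of a Brownian exit time. We also find the best constant for every precision $\varepsilon\le 1/4$, and the asymptotically best constant for every $\varepsilon\in(0,1)$. At every time $t$, the total variation distance is at most $\frac4\pi(1-1/t_{\rm rel})^t$, and the factor $4/\pi$ is optimal.

## 1. Introduction

A finite rooted tree $T=(V,E)$ is *spherically symmetric* if vertices at the same depth have the same degree. Let $P$ be the kernel of lazy simple random walk on $T$, with stationary law $\pi$ and spectral gap $\gamma$. Put
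$$t_{\rm rel}=1/\gamma,\qquad d(t)=\max_v\|P^t(v,\cdot)-\pi\|_{TV},\qquad t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\},$$
and $t_{\rm mix}=t_{\rm mix}(1/4)$.

**Known results.** On trees, cutoff is equivalent to $t_{\rm mix}/t_{\rm rel}\to\infty$ [2], and it can occur [13]. Gantert, Nestoridi and Schmid [9] excluded cutoff for the variable-speed walk on truncations of a spherically symmetric tree of bounded degree. Chiclana and Peres [5, Theorem 1.1] proved that the lazy walk on every finite spherically symmetric tree satisfies
$$t_{\rm rel}\ge C\,t_{\rm mix}\quad\text{with } C=1/144. \tag{1}$$
To my knowledge this is the best previous bound. The later paper [4] concerns the hitting-time questions of [5].

**New results.** For $\sigma>0$ define
$$F(\sigma)=\frac4\pi\sum_{k\ge1}\frac{(-1)^{k-1}}{2k-1}e^{-(2k-1)^2\sigma}.$$
This is the probability that Brownian motion with variance $2$ per unit time, started at $0$, stays in $(-\pi/2,\pi/2)$ up to time $\sigma$. It decreases from $1$ to $0$. By Jacobi's identity, $F'(\sigma)=-\frac4\pi e^{-\sigma}\prod_{k\ge1}(1-e^{-8k\sigma})^3<0$.

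**Theorem 1.** *Let $T$ range over all finite spherically symmetric trees with at least one edge.*

**(a)** *For every $0<\varepsilon\le1/4$,*
$$\sup_T\frac{t_{\rm mix}(\varepsilon)}{t_{\rm rel}}=F^{-1}(\varepsilon).$$
*In particular, the optimal constant in (1) is $C=1/F^{-1}(1/4)=0.614304\ldots$.*

**(b)** *For all $t\ge0$,*
$$d(t)\le\frac4\pi\Big(1-\frac\gamma3\Big)(1-\gamma)^t,$$
*and $4/\pi$ cannot be lowered.*

**(c)** *For every $0<\varepsilon<1$ there is a constant $C_\varepsilon$ such that $t_{\rm mix}(\varepsilon)\le F^{-1}(\varepsilon)\,t_{\rm rel}+C_\varepsilon$ for all $T$. The coefficient $F^{-1}(\varepsilon)$ cannot be lowered.*

*The same holds for the continuous-time walk that jumps at total rate one, with (b) read as $d(t)\le\frac4\pi e^{-t/t_{\rm rel}}$.*

The lower bound $d(t)\ge\frac12(1-\gamma)^t$ is standard [12, Chapter 12]. So by (b), the gap determines $d(t)$ up to a factor $8/\pi$ at all times. Large stars show that the additive constant in (c) is needed when $\varepsilon$ is near $1$.

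**Method.** We cut the tree where a slowest eigenfunction vanishes, as in Fiedler's characteristic vertex or edge [7]. A Doeblin minorization bounds $d(t)$ by the tail of a sum of geometric variables, with no loss in the time scale. A phase comparison then shows that a path is the worst case for this sum.

The geometric decomposition of passage times is due to Karlin and McGregor [11] and, in discrete time, Fill [8]. Our use of interlacing follows Brown [3]. Unimodality of lazy birth-and-death kernels appears in [6]. Prüfer phases are a classical tool for eigenvalue ratios of differential operators [1, 10].

## 2. Preliminaries

The upper bounds are immediate for a single edge, so assume $|E|\ge2$. The spectrum of $P$ is symmetric about $1/2$, so $\gamma\le1/2$. Throughout, write
$$\beta=1-\gamma,\qquad \gamma=\sin^2x,\qquad \theta=2x\in(0,\pi/2],\qquad \rho_k=\sin^2((2k-1)x),$$
$$L=\frac{\pi}{2\theta}=j+a,\qquad j=\lfloor L\rfloor\ge1 .$$
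Summands in sums of random variables are always independent.

### Generating functions

Expand a rational function $G(s)$, bounded at infinity, as $\sum_{t\ge0}g_tz^t$ with $z=1/(1+s)$. Put $[G](t)=g_0+\dots+g_t$. We call $G$ a *pgf* if $(g_t)$ is a probability distribution. For $0<\nu\le1$, the geometric variable ${\rm Geo}(\nu)$ on $\{1,2,\dots\}$ has pgf $(1+s/\nu)^{-1}$. Convolution gives the following rules.

**(G1)** If $[G_1]\le[G_2]$ and $H$ is a pgf, then $[G_1H]\le[G_2H]$. If $G$ and $H$ are pgfs, then $[GH]\le[G]$.

For a polynomial $p(s)=\prod_{k=1}^n(1+s/\nu_k)$ with $0<\nu_1\le\dots\le\nu_n$, call the numbers $\nu_k(p)=\nu_k$ its *rates*. Set $\nu_k(p)=\infty$ for $k>n$. We use the following notation.

- $q\preceq p$ means $\nu_k(q)\ge\nu_k(p)$ for all $k$. Multiplying both sides by a common factor preserves this relation.
- $p$ is *admissible* if all its finite rates are at most $1$.
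- $p^\circ$ is $p$ with its smallest rate removed, and $1^\circ=1$.
- $p^\flat$ is $p$ with each finite rate $\nu$ replaced by $\min(\nu,1)$.

The identity $\frac{1+s/\nu'}{1+s/\nu}=\frac{\nu}{\nu'}+(1-\frac\nu{\nu'})\frac1{1+s/\nu}$ gives:

**(G2)** If $p$ is admissible and $q\preceq p$, then $q/p$ is a pgf.

Let $R,\xi$ be nonnegative integer random variables. For $t\in\mathbb Z$, let $S(t)=\mathbb P({\rm Geo}(\gamma)+R>t)$. Then $\beta^{-t}S(t)=\mathbb E\min(\beta^{-t},\beta^{-R})$ is nondecreasing in $t$. Hence:

**(G3)** $S(t)\le\beta^t\,\mathbb E\beta^{-R}$ and $\mathbb E\,S(t-\xi)\le S(t)\,\mathbb E\beta^{-\xi}$.

If ${\rm Geo}(\gamma)+R$ has pgf $1/p$, where $p$ is admissible and $\gamma$ is its simple smallest rate, then $\mathbb E\beta^{-R}$ equals
$$C(p):=\frac1{p^\circ(-\gamma)}=\frac1{\gamma\,p'(-\gamma)}.$$

### The level chain

Let $h$ be the height of $T$, let $|v|$ be the depth of $v$, and let $b_i$ be the number of children of a vertex at depth $i<h$. Let $\ell$ be the first $i$ with $b_i\ge2$, or $\ell=h$ if there is none. Levels $0,\dots,\ell$ are single vertices, which we also call $0,\dots,\ell$.

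The depth of the walk is a birth-and-death chain $\bar P$ with stationary law $\bar\pi$. Put $u_{ik}(t)=\bar P^t(i,k)/\bar\pi_k=u_{ki}(t)$. Laziness gives $u_{ii}\ge1$.

The value $\bar Pf(i)$ is a convex combination of the averages of $f$ over the edges at $i$. So $\bar P$ acts by twice sampling a piecewise linear interpolation at an increasing sequence of points. It therefore preserves monotonicity and unimodality, and
$$u_{0i}\text{ is nonincreasing in }i,\qquad u_{hi}\text{ is nondecreasing in }i,\qquad u_{ik}\ge\min(u_{0k},u_{hk}). \tag{2}$$

Let $\mathcal L=I-\bar P$. Its nonzero eigenvalues satisfy $\gamma\le\mu_1<\dots<\mu_h\le1$. Put $M(s)=\prod_k(1+s/\mu_k)$.

Define polynomials $A_i(s)$ by $A_0=1$ and $(\mathcal L+s)A=0$ at levels $0,\dots,h-1$. Define $Q_i(s)$ by $Q_h=1$ and $(\mathcal L+s)Q=0$ at levels $1,\dots,h$. All of them equal $1$ at $s=0$. The rates of $A_i$ and $Q_i$ are the eigenvalues of the principal submatrices of $\mathcal L$ on $[0,i-1]$ and $[i+1,h]$ respectively. For $i\le\ell$,
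$$A_i(-\sin^2(\omega/2))=\cos i\omega .$$

Cramer's rule for a tridiagonal matrix, normalized at $s=0$, gives $s(s+\mathcal L)^{-1}(i,k)=\bar\pi_kA_iQ_k/M$ for $i\le k$. Equivalently,
$$u_{ik}=[A_iQ_k/M]\qquad(i\le k). \tag{3}$$

Let $k\le\ell$. Taking ratios of Green functions, the hitting time of $k$ from a vertex $w$ has pgf $H_{wk}=A_{|w|}/A_k$ if $|w|\le k$, and $H_{wk}=Q_{|w|}/Q_k$ if $|w|\ge k$. By reversibility and the strong Markov property at this hitting time,
$$u_{ik}\ge[G]\ \text{ for all }i\quad\Longrightarrow\quad P^t(v,w)\ge\pi(w)\,[GH_{wk}](t)\ \text{ for all }v,w,t. \tag{4}$$

## 3. A minorization

We define a centre $c$ in two cases.

**Vertex case: $\min(L,\ell)$ is an integer.** Put $c=\min(L,\ell)$. Let $\mathcal L'$ be $\mathcal L$ with row and column $c$ deleted.

**Edge case: $L<\ell$ and $0<a<1$.** Choose $\alpha\in(0,1)$ with $(1-\alpha)\cos j\theta+\alpha\cos(j+1)\theta=0$. Put
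$$c=j+\alpha,\qquad A_c=(1-\alpha)A_j+\alpha A_{j+1},\qquad Q_c=(1-\alpha)Q_j+\alpha Q_{j+1}.$$
Obtain $\mathcal L'$ from $\mathcal L$ by replacing $(f_j-f_{j+1})^2$ in the Dirichlet form by
$$\frac{f_j^2}{\alpha}+\frac{f_{j+1}^2}{1-\alpha}=(f_j-f_{j+1})^2+\frac{((1-\alpha)f_j+\alpha f_{j+1})^2}{\alpha(1-\alpha)}.$$
In particular $\mathcal L'\ge\mathcal L$.

In both cases $\mathcal L'$ has two tridiagonal blocks, on $\{i<c\}$ and $\{i>c\}$, whose eigenvalues are the rates of $A_c$ and $Q_c$. In the edge case, this holds because the modified equation at $j$ reads $A_j-A_{j+1}=A_j/\alpha$, that is, $A_c=0$; the equation at $j+1$ is analogous.

In both cases we also have
$$Q_c\sum_{i\le c}\bar\pi_iA_i+A_c\sum_{i>c}\bar\pi_iQ_i=M. \tag{5}$$
For integer $c$ this is $\sum_i\bar\pi_iu_{ic}=1$. In the edge case it is a convex combination of those identities at $j$ and $j+1$.

**Lemma 2.** *All rates of $A_c$ and $Q_c$ are at least $\gamma$. If $L<\ell$, both have smallest rate $\gamma$, and $\phi_i=A_i(-\gamma)$ is a nonincreasing eigenfunction of $\mathcal L$. In all cases,*
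$$A_cQ_c\preceq(1+s/\gamma)M. \tag{6}$$

*Proof.* Suppose $L\ge\ell$. The rates of $A_\ell$, if any, are at least $\sin^2(\pi/4\ell)\ge\gamma$. Given a rate of $Q_\ell$, put the corresponding eigenvector on one branch below $\ell$, its negative on another, and zero elsewhere. This is an eigenfunction of $I-P$, so the rate is at least $\gamma$.

Suppose $L<\ell$, and let $f\ne0$ satisfy $(I-P)f=\gamma f$. If $f(0)=0$, then $f$ vanishes on $0,\dots,\ell$. Let $g(i)=\cos(\pi i/2\ell)$ on these vertices and $g=0$ elsewhere. The Rayleigh quotient of $g$ is $\sin^2(\pi/4\ell)<\gamma$, and that of $|f|$ is at most $\gamma$. Their supports are disjoint and nonadjacent. A mean-zero combination of $g$ and $|f|$ then has quotient below $\gamma$, which is impossible.

Thus $f(0)\neq0$. Averaging $f$ over levels shows that $\mu_1=\gamma$, with eigenfunction $\phi$. Since $\beta^{-t}(u_{0i}(t)-1)$ converges to a positive multiple of $\phi_i$, (2) shows that $\phi$ is nonincreasing. As $\phi_i=\cos i\theta$ for $i\le\ell$, it is positive for $i<c$ and negative for $i>c$. Its two restrictions are eigenvectors of constant sign for the blocks of $\mathcal L'$. By Perron–Frobenius, $\gamma$ is the smallest eigenvalue of both blocks.

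Finally, let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\mathcal L'$. We have shown $\lambda_0\ge\gamma$, and min–max gives $\lambda_k\ge\mu_k$ for $k\ge1$. This is (6). ∎

Write $\bar d(t)=\max_{v,w}\|P^t(v,\cdot)-P^t(w,\cdot)\|_{TV}$, so that $d\le\bar d$. Abbreviate $A^\circ=A_c^\circ$ and $Q^\circ=Q_c^\circ$.

**Proposition 3.** *Suppose the integer variable $R$ stochastically dominates both laws with pgfs $1/A^{\circ\flat}$ and $1/Q^{\circ\flat}$. Put $S(t)=\mathbb P({\rm Geo}(\gamma)+R>t)$. Then*
$$\bar d(t)\le S(t)\quad(t\ge0),\qquad d(t)\le\Big(1-\frac1{|E|}\Big)S(t)\quad(t\ge1).$$

*Proof.* Let $\mathcal R$ be the pgf of $R$. For the first inequality, it suffices to find a nonnegative measure of mass $1-S(t)=[\mathcal R/(1+s/\gamma)](t)$ lying below every $P^t(v,\cdot)$.

*Vertex case.* Here $A_c$ and $Q_c$ are admissible. By (6) and (G2),
$$H=\frac{A_cQ_c}{(1+s/\gamma)M}$$
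is a pgf. We claim that $u_{0c}\ge[H\mathcal R]$. If $c=0$, this follows from $u_{00}\ge1$. Otherwise let $\nu=\nu_1(A_c)\ge\gamma$. By (3) and (G1),
$$u_{0c}=\Big[\frac H{A^\circ}\,\frac{1+s/\gamma}{1+s/\nu}\Big]
=\Big[\frac H{A^\circ}\Big]+\Big(\frac\nu\gamma-1\Big)\Big(\Big[\frac H{A^\circ}\Big]-\Big[\frac{H}{A^\circ(1+s/\nu)}\Big]\Big)
\ge\Big[\frac H{A^\circ}\Big]\ge[H\mathcal R].$$
The same argument applies to $u_{hc}$. By (2), $u_{ic}\ge[H\mathcal R]$ for all $i$. Now (4) gives a common minorant, and (5) shows that it has the required mass.

*Edge case.* Lemma 2 gives $A_cQ^\circ=A^\circ Q_c\preceq M$. Cauchy interlacing gives $A_i\preceq A_c$ for $i\le j$ and $Q_i\preceq Q_c$ for $i>j$. By (G2), the functions $A_j/M$, $Q_c/M$ and $A_jQ^\circ/M$ are pgfs, and so are
$$G_i=\frac{A_iQ^\circ\mathcal R}{M}\quad(i\le j),\qquad G_i=\frac{A^\circ Q_i\mathcal R}{M}\quad(i>j).$$
Using (2), (3), (G1) and (G2),
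$$u_{hj}=\Big[\frac{A_j}M\Big]\ge\Big[\frac{A_j}{M}\,\frac{Q^\circ}{Q^{\circ\flat}}\Big]\ge[G_j],$$
$$u_{0j}\ge(1-\alpha)u_{0j}+\alpha u_{0,j+1}=\Big[\frac{Q_c}M\Big]\ge\Big[\frac{Q_c}{M}\,\frac{A_j}{A_c^\flat}\Big]=\Big[\frac{A_jQ^\circ}{M}\,\frac1{A^{\circ\flat}}\Big]\ge[G_j].$$
By (2), $u_{ij}\ge[G_j]$ for all $i$. Exchanging the two sides gives $u_{i,j+1}\ge[G_{j+1}]$ for all $i$. Apply (4) with $k=j$ when $|w|\le j$, and with $k=j+1\le\ell$ otherwise. This gives $P^t(v,w)\ge\pi(w)[G_{|w|}](t)$, and (5) again gives the required mass.

*The second inequality.* We have
$$\|P^t(v,\cdot)-\pi\|_{TV}\le\sum_{w\ne v}\pi(w)\|P^t(v,\cdot)-P^t(w,\cdot)\|_{TV}.$$
If $\deg v\ge2$, then $\pi(v)\ge1/|E|$ and we are done. Otherwise let $w$ be the neighbour of $v$, of degree $D$. Then $\|P(v,\cdot)-P(w,\cdot)\|_{TV}=\frac{D-1}{2D}$. By (G3), $S(t-1)\le2S(t)$, so
$$\|P^t(v,\cdot)-P^t(w,\cdot)\|_{TV}\le\frac{D-1}{2D}\,\bar d(t-1)\le\Big(1-\frac1D\Big)S(t).$$
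Thus each of $v$ and $w$ saves $S(t)/(2|E|)$ in the sum. ∎

## 4. Phases

For $b\ge1$, let $J_b(\chi)$ be the continuous argument of $\cos\chi+{\rm i}\,b\sin\chi$ with $J_b(0)=0$. It is increasing and odd, fixes multiples of $\pi/2$, and commutes with translation by $\pi$. On $[0,\pi/2]$ it satisfies $J_b(\chi)\ge\chi$.

For an integer $n\ge1$, put $\delta_n(\xi)=n\sin\xi-\sin n\xi$. This is nonnegative on $[0,\pi]$.

**Lemma 4.** *For $0\le\chi\le\pi/2$,*
$$nJ_b(\chi)-J_b(n\chi)\ \ge\ \frac12\Big(1-\frac1b\Big)\min_{2\chi\le\xi\le2J_b(\chi)}\delta_n(\xi)\ \ge\ 0 .$$

*Proof.* Differentiation gives $\partial_rJ_{e^r}=\frac12\sin(2J_{e^r})$. Let $D(r)=nJ_{e^r}(\chi)-J_{e^r}(n\chi)$, and let $\delta$ be the minimum in the statement. Then $D(0)=0$. Since sine is $1$-Lipschitz, $D'\ge\delta/2-|D|$ on $[0,\log b]$. Comparison with the corresponding differential equation gives $D(r)\ge\frac\delta2(1-e^{-r})$. ∎

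With the convention $b_h=1$, define
$$\Theta_h=0,\qquad\Theta_{i-1}(\omega)=J_{b_i}(\Theta_i(\omega))+\omega .$$
At $s=-\sin^2(\omega/2)$ we have $Q_{h-1}=\cos\omega$ and $Q_{i-1}+b_iQ_{i+1}=(1+b_i)Q_i\cos\omega$. By downward induction, for $i<h$ there is $\varrho_i(\omega)>0$ with
$$Q_i=\varrho_i\cos\Theta_i,\qquad Q_{i+1}=\varrho_i\cos(\Theta_i-\omega). \tag{7}$$
Indeed, (7) and the recurrence give $Q_{i-1}=\varrho_i(\cos\Theta_i\cos\omega-b_i\sin\Theta_i\sin\omega)$.

For $i<h$, the function $\Theta_i(\omega)-\omega$ is nondecreasing, $\Theta_i(0)=0$, and
$$\Theta_i(\pi-\omega)=(h-i)\pi-\Theta_i(\omega). \tag{8}$$
Hence the $k$th rate of $Q_i$ is $\sin^2(\omega/2)$, where $\Theta_i(\omega)=(k-\frac12)\pi$.

**Lemma 5.** *Suppose all rates of $Q_i$ are at least $\gamma$. Then for $\max(0,i-1)\le i'\le h$ and all integers $n\ge1$,*
$$\Theta_{i'}(n\theta)\le n\Theta_{i'}(\theta),\qquad\Theta_{i'}(\theta)\ge(h-i')\theta .$$
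*Moreover, $\deg Q_i\le j$, and $\nu_k(Q_i)\ge\rho_k$ for $k\le j$.*

*Proof.* The hypothesis says $\Theta_i(\theta)\le\pi/2$. By the recursion, $\Theta_{i'}(\theta)\le\pi/2$ for all $i'\ge i$. The displayed inequalities follow by downward induction, from Lemma 4 and from $J_b(\chi)\ge\chi$ respectively. Taking $i'=i$ gives $h-i\le L$ and $\Theta_i((2k-1)\theta)\le(k-\frac12)\pi$. ∎

## 5. Comparison with a path

For an integer $m\ge1$, put $y=\pi/(4m)$ and $r_n=\sin^2(ny)/\sin^2y$. Let $p_m$ have rates $\gamma r_1,\gamma r_3,\dots,\gamma r_{2m-1}$, and set $S_m=1-[1/p_m]$. Up to a rescaling of $s$, $p_m$ is the polynomial equal to $\cos m\omega$ at $s=-\sin^2(\omega/2)$. Partial fractions therefore give
$$S_m(t)=\frac4\pi\sum_{\substack{n<2m\\ n\text{ odd}}}(-1)^{(n-1)/2}\,y\cot(ny)\,(1-\gamma r_n)^t,\qquad C(p_m)=\frac4\pi\,y\cot y. \tag{9}$$

If $\gamma\le10^{-4}$ and $|m-L|<1$, then $L>78$, and
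$$0.97\gamma\le y^2\le1.03\gamma,\qquad \gamma/\sin^2y\le1.04. \tag{10}$$

**Proposition 6.** *For all $t\ge0$, $d(t)\le\frac4\pi(x\cot x)\beta^t$. If $\gamma\le10^{-4}$, there is also an integer $m$ with $|m-L|<1$ such that $d(t)\le S_m(t)$ for all $t\ge0$.*

Both right-hand sides are at least $1$ at $t=0$, so take $t\ge1$. Let
$$R_*=\sum_{k=2}^j{\rm Geo}(\rho_k),\qquad S_*(t)=\mathbb P({\rm Geo}(\gamma)+R_*>t).$$
The function $\sin n\xi/\sin\xi$ is nonincreasing on $(0,\pi/2n]$, and $\xi\cot\xi$ is decreasing on $(0,\pi/2]$. For $m=j$ we have $y\ge x$, so $\gamma r_{2k-1}\le\rho_k$. With (G3) and (9), this gives
$$S_*(t)\le S_j(t)\le\tfrac4\pi(x\cot x)\beta^t .$$
Thus the proposition follows whenever $d(t)\le S_*(t)$.

### 5.1. The vertex case

By Lemmas 2 and 5, $Q_c$ has at most $j$ rates, and $\nu_k(Q_c)\ge\rho_k$. The same holds for $A_c$, whose rates are $\sin^2((2k-1)\pi/4c)$ for $k\le c\le j$. Proposition 3 with $R=R_*$ gives $d\le S_*$.

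### 5.2. The edge case: common estimates

Put
$$\psi=(1-a)\theta,\qquad K=\cot^2x,\qquad K'=\cot x\cot\psi .$$
Note that $K\ge x^{-2}-1\ge1.62L^2-1$.

We first bound the size of the tree. The eigenfunction $\phi$ has mean zero and is at most $\phi_{j+1}=-\sin\psi$ beyond level $j$. The vertices $0,\dots,j$ have total degree $2j+1$. Hence
$$(2|E|-2j-1)\sin\psi\le1+2\sum_{i=1}^j\cos i\theta=\frac{\cos(x-\psi)}{\sin x},$$
which rearranges to
$$|E|-1\le K'/2+j. \tag{11}$$

Next write $1-\alpha+\alpha e^{{\rm i}\omega}=\kappa(\omega)e^{{\rm i}\Phi(\omega)}$ with $\kappa>0$, for $0\le\omega<\pi$. With $\eta=2\alpha-1$,
$$\Phi(\omega)=\frac\omega2+\arctan\Big(\eta\tan\frac\omega2\Big),\qquad
\Phi''(\omega)=\frac{\eta(1-\eta^2)\sin\omega}{4\big(\cos^2\frac\omega2+\eta^2\sin^2\frac\omega2\big)^2}. \tag{12}$$
Also $0<\Phi(\omega)<\omega$ on $(0,\pi)$. Put $\Psi=\Theta_j-\Phi$. By (7), at $s=-\sin^2(\omega/2)$,
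$$A_c=\kappa\cos(j\omega+\Phi),\qquad Q_c=\varrho_j\kappa\cos\Psi. \tag{13}$$

Both vanish at $\omega=\theta$. The first gives $\Phi(\theta)=a\theta$, so $\eta\ge0$ exactly when $a\ge1/2$. Since $Q_{j+1}\preceq Q_c$, Lemma 5 applies with $i=j+1$, and $\Theta_{j+1}(\theta)\le\pi/2$. Thus $0<\Psi(\theta)<\pi$, and
$$\Psi(\theta)=\frac\pi2,\qquad\Theta_j(\theta)=\frac\pi2+a\theta,\qquad N:=\deg Q_c=h-j\le j+2a. \tag{14}$$

### 5.3. The edge case with $a\ge1/2$

Here $\Phi$ is convex, so $\Phi(\omega)\ge a\omega$ for $\omega\ge\theta$. Also $N\le j+1$ and $(2j+1)\theta\le\pi$. We claim that
$$\nu_k(A_c)\le\rho_k\le\nu_k(Q_c)\qquad(1\le k\le j+1). \tag{15}$$

If $a>1/2$, the first inequality holds because the increasing phase $j\omega+\Phi(\omega)$ is at least $L\omega$ on $[\theta,\pi)$. If $a=1/2$, it is an equality, since $A_c=\cos\frac\omega2\cos(L\omega)$.

Suppose the second inequality fails for some $k\ge2$. Then $\nu_k(Q_c)=\sin^2(\omega/2)$ with $\theta\le\omega<n\theta$, where $n=2k-1$. Interlacing gives $\nu_k(Q_c)\ge\nu_{k-1}(Q_{j+1})$, so $\Psi(\omega)>\Theta_j(\omega)-\omega\ge(k-\frac32)\pi$. As $\cos\Psi(\omega)=0$, this forces $\Psi(\omega)\ge n\pi/2$. But Lemma 5 and (14) give
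$$\Psi(\omega)\le\Theta_j(\omega)-a\omega<\Theta_j(n\theta)-an\theta\le n\pi/2 .$$
This contradiction proves (15).

So $A_c$ is admissible and $Q_c\preceq A_c$. Proposition 3 gives $d(t)\le(1-1/|E|)S(t)$ with $S=1-[1/A_c]$.

We now estimate $C(A_c)$. Convexity gives $\Phi'(\theta)\ge a$. Taking the real part of $e^{-{\rm i}x}(1-\alpha+\alpha e^{{\rm i}\theta})$ gives $\kappa(\theta)\cos(x-\psi)=\cos x$. Differentiating (13),
$$C(A_c)=\frac{\cot x}{\kappa(\theta)(j+\Phi'(\theta))}\le\frac{\cot x}L\cdot\frac{\cos(x-\psi)}{\cos x}\le\frac4\pi\,x\cot x\,\Big(1+\frac1{K'}\Big).$$
Here $K'\ge K\ge1.62(j+\frac12)^2-1\ge2j$, so (11) gives $|E|\le K'+1$. Therefore
$$\Big(1-\frac1{|E|}\Big)C(A_c)\le\frac4\pi\,x\cot x. \tag{16}$$
With (G3), this proves the first assertion of Proposition 6.

For the second, let $\gamma\le10^{-4}$ and $m=j+1$, so that $y\le x$. Some rates of $p_m$ may exceed $1$, but $1/p_m^\circ$ is still a pgf. To see this, pair the $k$th and $(m+2-k)$th rates for $2\le k\le m$. By (10), each pair has sum at most
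$$1.04\big(\sin^2(2k-1)y+\cos^2(2k-3)y\big)\le1.04(1+2y)<2 .$$
For positive $\nu,\nu'$ with $\nu+\nu'\le2$, the series $\big((1-(1-\nu)z)(1-(1-\nu')z)\big)^{-1}$ has nonnegative coefficients. A rate paired with itself is at most $1$. So $1/p_m^\circ$ is a pgf, and (G3) applies to $S_m$.

Since $y\le x$, we have $\gamma r_{2k-1}\ge\rho_k\ge\nu_k(A_c)$. By (G2), $p_m/A_c$ is the pgf of some variable $\xi$, and
$$S(t)=\mathbb E\,S_m(t-\xi)\le S_m(t)\,\mathbb E\beta^{-\xi}=\frac{C(A_c)}{C(p_m)}S_m(t).$$
As $C(p_m)\ge\frac4\pi x\cot x$, (16) gives $d\le S_m$.

### 5.4. The edge case with $a<1/2$

If $\ell=h$, then $T$ is a path and $L=h/2$, which is incompatible with $0<a<1/2$. Hence $j<\ell<h$ and $b_\ell\ge2$. By (14), $2\le N\le j$.

**Rates of $A_c$.** Now $\Phi$ is concave. The phase $j\omega+\Phi(\omega)$ runs from $0$ to $j\pi$ and stays below $(j+\frac12)\pi$. By concavity it crosses each level $(k-\frac12)\pi$, $k\le j$, exactly once, and it is at most $L\omega$ for $\omega\ge\theta$. Hence
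$$\nu_k(A_c)\ge\rho_k\quad(k\le j),\qquad\nu_{j+1}(A_c)\ge1. \tag{17}$$

**Rates of $Q_c$.** Since $\Phi'\le1/2$, the phase $\Psi$ increases from $0$ to $N\pi$. The $k$th rate of $Q_c$ therefore corresponds to $\Psi=n\pi/2$, where $n=2k-1$. We claim that, for $2\le k\le N$,
$$\nu_k(Q_c)\ge\begin{cases}\rho_k&\text{if }n\theta\le\pi/2\text{ or }k=N,\\ \max(\frac12,\rho_{k-1})&\text{if }n\theta>\pi/2.\end{cases} \tag{18}$$

*Suppose $n\theta\le\pi/2$.* By (12) and $4|\eta|(1-\eta^2)\le(1+\eta^2)^2$, the function $\frac14\sin\omega-\Phi(\omega)$ is concave on $[0,\pi/2]$. It vanishes at $0$, so
$$n\Phi(\theta)-\Phi(n\theta)\le\tfrac14\delta_n(\theta). \tag{19}$$

We also have $\delta_n\ge\delta_n(\theta)$ on $[\theta,\pi-\theta]$. Indeed, $\delta_n$ increases on $[0,\pi/2n]$. On $[\pi/2n,\pi/2]$ it is at least $n\sin(\pi/2n)-1=\delta_n(\pi/2n)$. It is symmetric about $\pi/2$ because $n$ is odd.

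Now $\Theta_j(\omega)=J_{b_\ell}(\Theta_\ell(\omega))+(\ell-j)\omega$. The number $\chi=\Theta_\ell(\theta)$ satisfies $\chi\ge\theta$, and (14) gives $J_{b_\ell}(\chi)\le\pi/2-\theta/2$. Since $b_\ell\ge2$, Lemmas 4 and 5 yield
$$n\Theta_j(\theta)-\Theta_j(n\theta)\ge nJ_{b_\ell}(\chi)-J_{b_\ell}(n\chi)\ge\tfrac14\delta_n(\theta).$$
Together with (19), this gives $\Psi(n\theta)\le n\Psi(\theta)=n\pi/2$, as required.

*Suppose $k=N$.* By (8), $\Psi(\pi-\theta)\le N\pi-\Theta_j(\theta)\le(N-\frac12)\pi$. Since $(2N-1)\theta\le\pi-\theta$, the bound follows.

*Suppose $n\theta>\pi/2$.* Then $n>L>N$, so $\Psi(\pi/2)\le\Theta_j(\pi/2)=N\pi/2<n\pi/2$. Hence $\nu_k(Q_c)\ge1/2$. Interlacing and Lemma 5 give $\nu_k(Q_c)\ge\nu_{k-1}(Q_{j+1})\ge\rho_{k-1}$. This proves (18).

**Choice of $R$.** Take $R=R_*+\xi$, where
$$\xi=1\ \text{ if }j\le3,\qquad\xi=\max\{1,{\rm Geo}(1/2)-1\}\ \text{ if }j\ge4 .$$
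By (17), $R$ dominates the law $1/A^{\circ\flat}$. If $j\le3$, the first line of (18) covers every $k$, so $R$ also dominates $1/Q^\circ$.

If $j\ge4$, use the lower bound $1/2$ for the first $k$ with $n\theta>\pi/2$, and $\rho_{k-1}$ for all later $k$. This shows that $1/Q^\circ$ is dominated by $\sum_{k=2}^{j-1}{\rm Geo}(\rho_k)+{\rm Geo}(1/2)$. That sum is dominated by $R$, because ${\rm Geo}(\rho_j)\ge1$.

Proposition 3 and (G3) now give $d(t)\le(1-1/|E|)\,\mathbb E\beta^{-\xi}\,S_*(t)$. To obtain $d\le S_*$, it remains to check
$$(|E|-1)(\mathbb E\beta^{-\xi}-1)\le1. \tag{20}$$
Convexity of the tangent gives $K'\le K/(2(1-a))$. So (11) gives $|E|-1\le\frac{K}{4(1-a)}+j$.

If $j\in\{2,3\}$, then $\mathbb E\beta^{-\xi}-1=1/K$, and (20) follows from $K\ge1.62j^2-1\ge2j$.

If $j\ge4$, then
$$\mathbb E\beta^{-\xi}-1=\frac1{K-1}+\frac1{2K}\le\frac3{2(K-1)}.$$
So (20) follows from $K\ge3j+2$ when $a\le1/4$, and from $K\ge6j+4$ when $1/4<a<1/2$. Each holds in its range because $K\ge1.62(j+a)^2-1$.

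This completes the proof of Proposition 6. ∎

## 6. Proof of Theorem 1

### The bound in (b)

This follows from Proposition 6, since $x\cot x\le1-x^2/3\le1-\gamma/3$.

### The upper bound in (a)

Put $\sigma=\gamma(t+1)$. We show that
$$d(t)\le F(\sigma)\qquad\text{whenever }\sigma\ge1.6. \tag{21}$$
Taking $t=\lfloor F^{-1}(\varepsilon)/\gamma\rfloor$ then proves the bound, because $F^{-1}(\varepsilon)>1.6$ for $\varepsilon\le1/4$.

The inequality $-\log\beta\ge\gamma/(1-\gamma/2)$ gives $\beta^{1/\gamma}\le e^{-1}\beta^{1/2}$. For $\sigma\ge1.6$ and $\gamma\le1/2$, it follows that
$$\beta^t\le e^{-\sigma}\beta^{\sigma/2-1}\le e^{-\sigma}\beta^{-1/5}\le(1+0.3\gamma)e^{-\sigma}.$$
Hence
$$(1-0.32\gamma)\beta^t\le(1-0.02\gamma)e^{-\sigma}. \tag{22}$$
Also $\frac\pi4F(\sigma)\ge e^{-\sigma}-\frac13e^{-9\sigma}\ge(1-10^{-6})e^{-\sigma}$. So if $\gamma>10^{-4}$, then (b) and (22) prove (21).

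Let $\gamma\le10^{-4}$, and take $m$ from Proposition 6. We compare $\frac\pi4S_m(t)$ with $\frac\pi4F(\sigma)$ term by term. By (10), $y\cot y\le1-0.32\gamma$. By (22), the term $n=1$ in (9) is therefore at most $(1-0.02\gamma)e^{-\sigma}$.

Suppose $n\ge3$ and $n^2\gamma\le0.1$. By (10),
$$|y\cot ny-1/n|\le n\gamma,\qquad n^2-0.35\gamma n^4\le r_n\le n^2 .$$
Write $(1-\gamma r_n)^t=e^{-\Lambda}$. Then $(\sigma-\gamma)r_n\le\Lambda\le\sigma(r_n+\gamma r_n^2)$. Thus $|\Lambda-\sigma n^2|\le\sigma\gamma n^4$, and $\Lambda\ge0.9\sigma n^2$. The two $n$th terms differ by at most $2\sigma n^3\gamma e^{-0.9\sigma n^2}$.

Suppose $n^2\gamma>0.1$, so that $n\ge33$. For $n<2m$ we have $r_n\ge4n^2/\pi^2$, and $|1-\gamma r_n|\le e^{-\gamma r_n}$ by (10). For $n>2m$ the term of $S_m$ is absent. In either case both terms have absolute value at most $e^{-0.4\sigma n^2}/n$. They therefore differ by at most $20n\gamma e^{-0.4\sigma n^2}$.

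Summing over odd $n\ge3$, the total difference is at most
$$\gamma e^{-\sigma}\Big(\sum_{n\ge3}2\sigma n^3e^{-(0.9n^2-1)\sigma}+\sum_{n\ge33}20n\,e^{-(0.4n^2-1)\sigma}\Big)\le0.002\,\gamma e^{-\sigma}.$$
Indeed, every summand decreases for $\sigma\ge1.6$. At $\sigma=1.6$ the first is below $0.0011$, and the others total less than $10^{-6}$. The saving $0.02\gamma e^{-\sigma}$ in the term $n=1$ absorbs this error, which proves (21).

### The bound in (c)

Let $\sigma$ range over a compact subinterval of $(0,\infty)$, and let $\gamma$ be small. The same comparison applies to all odd $n\geq1$, now using $|1-\gamma r_n|^t\le e^{-0.2\sigma n^2}$ and, when $n^2\gamma\le0.1$, $|\Lambda-\sigma n^2|\le(\sigma+1)\gamma n^4$. It gives, uniformly for $|m-L|<1$,
$$S_m(t)=F(\gamma(t+1))+O(\gamma). \tag{23}$$
Since $F'<0$, Proposition 6 and (23) prove (c) for $\gamma\le\gamma_0(\varepsilon)$. For larger $\gamma$, part (b) bounds $t_{\rm mix}(\varepsilon)$ by a constant depending only on $\varepsilon$.

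### Optimality

Let $T$ consist of $m\ge2$ paths of length $m$, joined at the root. The radial eigenvalues of $I-P$ are $\sin^2(k\pi/2m)$ for $0\le k\le m$. The others are $\sin^2((2k-1)\pi/4m)$ for $1\le k\le m$. Thus $\gamma=\sin^2(\pi/4m)$ and $L=m$.

From a leaf, the hitting time of the root has pgf $1/p_m$. Before that time the walk stays in a set of stationary mass less than $1/m$. Hence $d(t)\ge S_m(t)-1/m$, and (23) gives
$$\liminf_{m\to\infty}d(\lfloor\sigma t_{\rm rel}\rfloor)\ge F(\sigma)\qquad\text{for every }\sigma>0 .$$
So $\liminf t_{\rm mix}(\varepsilon)/t_{\rm rel}\ge F^{-1}(\varepsilon)$ for every $\varepsilon\in(0,1)$, while $t_{\rm rel}\to\infty$. This proves optimality in (a) and (c). Optimality in (b) follows because $e^\sigma F(\sigma)\to4/\pi$ as $\sigma\to\infty$.

### Continuous time

The rate-one walk at time $t$ is the lazy walk after a Poisson$(2t)$ number of steps. Its relaxation time is $1/(2\gamma)$. Average the bounds of Proposition 6 over the number of steps, and set $\sigma=2\gamma t$. Then $\beta^t$ becomes $e^{-\sigma}$, and $(1-\gamma r_n)^t$ becomes $e^{-\sigma r_n}$. The estimates of this section hold with $\Lambda=\sigma r_n$, and the same trees prove optimality. ∎
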